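# Activation Energy and Freezing Transition in the Etching of a Disordered Solid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a random solid with Arrhenius dissolution rates have indicated that the percolation threshold sets its low-temperature activation energy. We determine this energy rigorously, in every dimension and for any ratio of depth to width. It is a truncated Legendre transform of the percolation surface tension, and it reduces to the threshold for wide or shallow samples. Deep samples have a freezing temperature $T_g$. The penetration time has Gaussian fluctuations above $2T_g$ and stable, power-law fluctuations below. Below $T_g$ the reaction half-time itself remains random, and we obtain its limit law.

The time that a disordered solid takes to dissolve sets both the lifetime of a corroding part and the duration of an etching treatment. It cannot be read from the mean binding energy, because the solution goes around resistant sites whenever it can. Kolwankar, Plapp and Sapoval [1] isolated this effect in a lattice model with binding energies uniform in $[E_0,E_0+\Delta E]$. Their simulations gave a low-temperature activation energy $E_0+p_c\Delta E$, where $p_c$ is the site percolation threshold. They also saw Gaussian fluctuations give way to a power law on cooling.

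The value $p_c$ is the one predicted by the critical path argument of hopping conduction [2]. For wide planar systems, the link with percolation has since been studied numerically [3], and precise near-critical results exist for two-valued passage times [4]. In cylinders, Gaussian limits are known when the law of the passage times is fixed [5]. Rare barriers govern growth in logarithmic wedges [6] and the resistance of hopping chains [7]. Sums of independent random exponentials pass from Gaussian to stable behavior at twice their freezing temperature [8]. We borrow the picture of rare barriers, the comparison with [8], and the division of a cylinder into blocks from [5]. These works do not give the reaction time when the sample size and the inverse temperature grow together.

In this letter we solve that problem to exponential order and derive limit laws. The main new steps are an exact decomposition of crossing costs into local defects, and a convexity property that fixes the tail exponent of the barrier times.

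The solid is the half-cylinder $\{1,2,\dots\}\times\{1,\dots,L\}^{d-1}$, $d\ge2$, with inert side walls and cross-section $A=L^{d-1}$. The first coordinate numbers the layers, and layer 1 is exposed at the start. Sites carry independent variables $p_x$, uniform in $[0,1]$. An exposed site dissolves at rate $C\omega e^{-\beta p_x}$ and then exposes its nearest neighbors. Here $\beta=\Delta E/k_BT$ and $\omega=\omega_0e^{-E_0/k_BT}$. After $j$ dissolutions the etchant concentration is $C=C_0(1-j/N)$, with $N$ even. The half-time $\tau_{1/2}$ is the time of dissolution number $N/2$, and $H=N/A$ is the nominal depth. The unit of time is $1/C_0\omega$.

At constant concentration $C_0$, site $x$ dissolves a time $w_x=\xi_xe^{\beta p_x}$ after exposure, where the $\xi_x$ are independent unit exponentials. Let $W(i,j)$ be the least sum of the $w_x$ along a path that crosses layers $i,\dots,j$ without leaving them, with $W(i,j)=0$ if $j<i$. The front penetrates to layer $n$ at time $W_n=W(1,n)$. Let $s_j$ be the time of the $j$th dissolution, and $M(t)$ the number of dissolutions up to time $t$. Depletion rescales all rates equally, so

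$$\tau_{1/2}=\sum_{j=1}^{N/2}\frac{s_j-s_{j-1}}{1-(j-1)/N}\in[s_{N/2},\,2s_{N/2}].\tag{1}$$

The algorithm of [1] replaces each exponential time step by its mean. The ratio of the two half-times is bounded away from $0$ and $\infty$ in probability, so Theorem 1 below applies to both.

The variable $\beta^{-1}\ln w_x=p_x+\beta^{-1}\ln\xi_x$ has density $\exp(-e^{\beta(p-1)})-\exp(-e^{\beta p})$ at $p$. On compact subsets of $(0,1)$ this density is $1+O(e^{-c\beta})$, and

$$P(w_x\le e^{\beta p})=p+\gamma_E/\beta+O(e^{-c\beta}),\tag{2}$$

where $\gamma_E$ is Euler's constant. Define $t_p=e^{\beta p+O(1)}$ by $P(w_x\le t_p)=p$. The sites with $w_x\le t_p$ are called *$p$-open*, and they form ordinary site percolation.

A stack of layers is *blocked* at level $p$ if it has no $p$-open crossing. Let $q_L(p,h)$ be the probability of this for $h$ layers, and put $q_L(p)=q_L(p,A^2)$. The surface tension is

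$$\sigma(p)=-\lim_{L\to\infty}A^{-1}\ln q_L(p),\qquad p_c<p<1 .\tag{3}$$

Such surface-order rates are familiar from the theory of maximal flows [9]. Lemma 2 shows that $\sigma$ exists and increases continuously from $\sigma(p_c)=0$ to $\sigma(1)=\infty$.

**Theorem 1.** *Let $\beta,L,H\to\infty$, with $A/\beta\to\lambda\in[0,\infty]$ and $A^{-1}\ln H\to\kappa\in[0,\infty]$. Define $p^*$ by $\sigma(p^*)=\kappa$. Then, in probability,*

$$\frac1\beta\ln\frac{\tau_{1/2}}H\;\longrightarrow\;\Phi=\max_{p_c\le p\le p^*}\,[\,p-\lambda\sigma(p)\,],\tag{4}$$

*where $\Phi=p_c$ if $\lambda=\infty$, and $\Phi=p^*$ if $\lambda=0$.*

The activation energy is thus $E_0+\Phi\Delta E$. A barrier of level $p$ has density about $e^{-A\sigma(p)}$ and costs a time about $e^{\beta p}$. The level $p^*$ is the highest one present in the sample.

The law of [1] follows whenever $\lambda=\infty$ or $\kappa=0$. The sizes quoted there, $L=10^3$ and $N=10^6$, give $A^{-1}\ln H\approx0.007$. In the plane this condition is also necessary. There $\sigma$ is an inverse correlation length, which is $o(p-p_c)$ by Kesten's scaling theory [10]. Hence $\Phi>p_c$ for every finite $\lambda$ and positive $\kappa$.

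To prove Eq. (4), we use the FKG and BK inequalities [11] and three established facts about site percolation.

- **(F1)** Below $p_c$, connection probabilities decay exponentially with distance. Above $p_c$, the percolation probability $\theta(p)$ is continuous [11].
- **(F2)** An orthant percolates for $p>p_c$, and a half-space does not percolate at $p_c$ [12].
- **(F3)** Fix $p>p_c$ and $0<\gamma<1$. With probability tending to one as $\ell\to\infty$, a box with sides between $\ell$ and $6\ell$ contains exactly one open cluster of diameter at least $\gamma\ell$, and this cluster touches every face [13]. The statement for boxes follows from that for cubes by overlapping them.

Below, "whp" means with probability tending to one. The positive constants $c,K$ do not depend on $L,\beta,N$.

We first localize the cost of a crossing. Give the sites of a stack of $h$ layers independent, identically distributed costs in $[0,\infty]$. A site is *free* if its cost is zero, and *intermediate* if its cost is positive and finite. Cut the stack into a grid of cells with sides between $\ell$ and $2\ell$. Two cells are adjacent if they touch, even at a corner. Let $b^+$ be the union of the cell $b$ and the cells adjacent to it.

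Call $b$ *good* if $b^+$ has no intermediate site and the free sites satisfy the conclusion of (F3), with $\gamma=1/2$, in $b^+$ and in each of its cells. Write $\mathcal C_b$ for the large free cluster of $b^+$. For adjacent good cells these clusters intersect. Mark every bad cell and every cell adjacent to a bad one. The connected components of marked cells are the *defects*.

Fix $p>p_c$ and then a large $\ell$. Suppose that the density of free sites is close enough to $p$ and that of intermediate sites is small enough. Marks are then rare and have a finite range of dependence, so counting connected sets gives

$$P(\text{some defect has more than } r\text{ cells})\le hA\,e^{-r}.\tag{5}$$

For a defect $\Lambda$, let $y(\Lambda)$ be the least cost of a crossing when only sites in $\Lambda$ are charged. If $y(\Lambda)>0$, then $\Lambda$ meets every column of the stack. There are therefore at most $h$ such defects.

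**Lemma 1.** *The least cost $X$ of a crossing equals $\sum_\Lambda y(\Lambda)$.*

*Proof.* Defects are disjoint, so $X\ge\sum y(\Lambda)$. For the converse, fix a finite $s\le X$. For a good cell $b$, let $f(b)$ be the smaller of $s$ and the least cost of a path from layer 1 to $\mathcal C_b$. Add a row of unmarked virtual cells below the stack, with $f=0$, and another above it, with $f=s$. Then $f$ takes equal values on adjacent good or virtual cells.

Let $U$ be a component of the complement of a defect $\Lambda$. The cells of $U$ adjacent to $\Lambda$ form a connected set. This is Timár's boundary lemma [14], which holds in any graph whose cycles are generated by triangles. These cells are unmarked, so $f$ has a single value $f_\Lambda(U)$ on them.

For an unmarked cell $b$, let $U_\Lambda(b)$ be the component that contains it. The quantity $f(b)-\sum_\Lambda f_\Lambda(U_\Lambda(b))$ is unchanged by a step between unmarked cells. It is also unchanged by a passage through one defect. Comparing the two virtual rows gives

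$$s=\sum_\Lambda\big[f_\Lambda(U_\Lambda^{\rm top})-f_\Lambda(U_\Lambda^{\rm bottom})\big].$$

It remains to bound each bracket by $y(\Lambda)$, which we may assume finite. Take a crossing that attains $y(\Lambda)$. Consider one of its maximal stretches inside $\Lambda$, entered from a cell $b$ and left into a cell $b'$. We claim that $f(b')-f(b)$ is at most the cost of the stretch.

If the stretch meets only good cells, then $f(b')=f(b)$. Otherwise, suppose that $b$ is not virtual. Since $b^+$ contains no bad cell, the stretch leaves $b^+$. Its initial part in $b^+$ has finite cost, hence is free, and it has diameter at least $\ell-1$. The stretch therefore starts in $\mathcal C_b$. Likewise it ends in $\mathcal C_{b'}$ if $b'$ is not virtual. At a virtual end it starts in layer 1 or finishes in layer $h$. The claim follows in every case.

Between successive stretches the crossing stays in one component $U$. Summing over the stretches bounds the bracket by $y(\Lambda)$. ∎

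**Lemma 2.** *The limit (3) exists. For large $L$ and all $h\ge A^2$,*

$$q_L(p)\le q_L(p,h)\le2h\,q_L(p).\tag{6}$$

*The function $\sigma$ increases strictly and continuously from $0$ to $\infty$. Locally it is the sum of a concave function and a quadratic, so it is differentiable outside a countable set.*

*Proof.* Give open sites cost $0$ and the others cost $\infty$. By Lemma 1, a blocked stack contains a defect with $y=\infty$. Either this defect has more than $A^2/2\ell$ cells, or it blocks some $A^2$ consecutive layers. Since $q_L(p)\ge(1-p)^A$, Eq. (5) gives Eq. (6). A blocking defect has at least $cA$ cells, so Eq. (5) also gives $q_L(p)\le A^3e^{-cA}$.

Put $\sigma_L=-A^{-1}\ln q_L(p)$, which is bounded. If a cylinder of width $L'$ and cross-section $A'$ is blocked, so is each of $\lfloor L'/L\rfloor^{d-1}$ disjoint tubes of width $L$. By Eq. (6),

$$q_{L'}(p)\le\big[2A'^2q_L(p)\big]^{\lfloor L'/L\rfloor^{d-1}}.$$

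Thus $\sigma_{L'}\ge\sigma_L-O(L^{-1}\ln L)$ for $L^2\le L'\le L^4$. Iterating along $L,L^2,L^4,\dots$ extends this to all $L'\ge L^2$. The limit therefore exists, and it is positive.

For a decreasing event of probability $q$, the ratio $\ln q/\ln(1-p)$ is nondecreasing in $p$ ([11], Theorem 2.38). Hence $\sigma(p)/|\ln(1-p)|$ is nondecreasing. It follows that $\sigma$ increases strictly, tends to infinity, and has positive derivative wherever it has one. By FKG, $\sigma\le-\ln(1-\theta_+)$, where $\theta_+$ is the half-space percolation probability. This probability is right-continuous, so (F2) gives $\sigma(p)\to0$ as $p\downarrow p_c$.

Finally, take $h=A^2$ and keep $p$ in a small interval. Let $\mathcal N$ count the blocking defects with at most $KA$ cells. For large $K$, Eq. (5) shows that $-A^{-1}\ln E\mathcal N\to\sigma$. Whether a given set of this size is a blocking defect depends on $O(A)$ sites. Therefore

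$$E\mathcal N=\sum_{i+j\le O(A)}c_{ij}\,p^i(1-p)^j,\qquad c_{ij}\ge0 .\tag{7}$$

The logarithm of each term has second derivative at least $-O(A)$. The same holds for the logarithm of the sum, whose second derivative is an average of these plus a variance. Dividing by $A$ and passing to the limit proves the last assertion, and hence continuity. ∎

We next bound the cost of joining two optimal paths. Remove from layers $1,\dots,n$ a possibly empty range $j,\dots,j'$ of at most $A^2$ layers, and put

$$Z=W(1,n)-W(1,j-1)-W(j'+1,n)\ge0 .$$

The increments $D_j=W_j-W_{j-1}$ are special cases.

**Lemma 3.** *For fixed $p\in(p_c,1)$, uniformly in $\beta$ and in the layers chosen,*

$$P(Z>A^5t_p)\le e^{-A\sigma(p)+o(A)}.\tag{8}$$

*The same bound holds if all $w_x$ are capped at a common value.*

*Proof.* Let $\Sigma$ consist of the layers from $j-A^3$ to $j'+A^3$ that lie in $[1,n]$. By Eq. (6), $\Sigma$ has an open crossing $\pi$, except with the probability allowed in Eq. (8).

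If $\Sigma$ contains layer 1, then $\pi$ starts there. Otherwise, divide the $A^3$ layers before $j$ into at least $A^2$ cubes of side $L$. For the cube starting at layer $i+1$, let $x$ be the site of that layer next to the end of an optimal path for $W(1,i)$. Ties are broken by a fixed rule, so $x$ is determined by the earlier layers.

Call the cube successful if it has just one open cluster of diameter at least $L/3$, and this cluster contains $x$. The cube contains a corner of an orthant based at $x$, of side $\lfloor L/2\rfloor$. By (F2) and (F3), success has probability at least $c$, conditionally on the earlier layers. Some cube therefore succeeds, except with probability $e^{-cA^2}$.

The path $\pi$ crosses that cube, so it is joined to $x$ by open sites of $\Sigma$. Moreover $W(1,i)\le W(1,j-1)$. Repeat the construction from layer $n$ backward. The two optimal paths are then joined by open sites of $\Sigma$, of which there are at most $3A^4$. ∎

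For $\lambda<\infty$ and $k=1,2$, define

$$\Phi_k(r)=\max_{p_c\le p\le r}[kp-\lambda\sigma(p)].$$

Then $\Phi=\Phi_1(p^*)$. Apply Eq. (8) on a finite grid of levels up to $r\in(p_c,1)$, and let the mesh tend to zero. This gives

$$E\big[\min(Z,A^5t_r)^k\big]\le e^{\beta[\Phi_k(r)+o(1)]}.\tag{9}$$

We can now prove Theorem 1, beginning with the lower bound. Take $p<p'<p_c$. A site in layer $j$ that has dissolved by time $t$ is joined to layer 1 by a path with at most $t/t_p$ sites that are not $p$-open. Raising $p$ to $p'$ opens all of them with probability at least $[(p'-p)/(1-p)]^{t/t_p}$. By (F1), the site has dissolved with probability at most $K^{1+t/t_p}e^{-cj}$. Summing over sites gives $EM(t)\le K'A(1+t/t_p)$. Since $H\to\infty$, Markov's inequality yields $s_{N/2}\ge Ht_p/\beta$ whp. This proves the lower bound when $\Phi=p_c$.

Otherwise $\lambda<\infty$ and $p^*>p_c$. Take $p\in(p_c,p^*)$ and divide the first $\lfloor H/4\rfloor$ layers into stacks of $A^2$ layers. The number of blocked stacks is binomial, with diverging mean $He^{-A\sigma(p)+o(A)}$. Each costs at least $t_p$ to cross, and all must be crossed before time $s_{N/2}$. Optimizing over $p$ completes the lower bound.

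For the upper bound, use $s_{N/2}\le W_N=\sum_{j\le N}D_j$. Suppose first that $\lambda$ and $\kappa$ are finite, and take $r$ slightly above $p^*$. By Eq. (8), whp no $D_j$ with $j\le N$ exceeds $A^5t_r$. Equation (9) and Markov's inequality then give the result, because $N/H=A=e^{o(\beta)}$.

For the remaining cases, note that $D_j$ is at most the waiting time of the site next to the end of the optimal path to layer $j-1$. That time has the law of $w_x$, so by Cauchy–Schwarz

$$ED_j\le E\min(D_j,A^5t_r)+2e^{\beta-A\sigma(r)/2+o(A)}.\tag{10}$$

If $\kappa=\infty$ and $0<\lambda<\infty$, take $r$ close to 1. If $\kappa=\infty$ and $\lambda=0$, the bound $ED_j\le e^\beta$ suffices.

If $\lambda=\infty$, use disjoint tubes of width $L'=\min(L,\lceil\beta^2\rceil)$ and cross-section $A'$. There are at least $2^{-d}A/A'$ of them. In each, Eq. (10) gives $ED_j\le e^{\beta[r+o(1)]}$ for any $r>p_c$. By time $He^{\beta(r+\epsilon)}$, whp half of the tubes have been penetrated to depth $2^dHA'$. At least $N/2$ sites have then dissolved. Together with Eq. (1), this proves Theorem 1. ∎

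We turn to the fluctuations, for $0<\lambda,\kappa<\infty$. Put $n=\lceil H\rceil$ and $\Phi_2=\Phi_2(p^*)$, and define

$$\lambda_g=\inf_{p_c\le p<p^*}\frac{p^*-p}{\kappa-\sigma(p)} .\tag{11}$$

This is positive because $\sigma$ is locally Lipschitz. Since $\lambda$ is the limit of $Ak_BT/\Delta E$, it corresponds to a temperature $T_g=\lambda_g\Delta E/Ak_B$.

**Theorem 2.** *There are deterministic sequences $u,v$ for which the following limits hold in distribution.*

*(a) If $\lambda>2\lambda_g$, then $(W_n-v)/u$ tends to a standard Gaussian, with $u=e^{\beta[(\lambda\kappa+\Phi_2)/2+o(1)]}$.*

*(b) Let $\lambda<2\lambda_g$, and let $\sigma$ be differentiable at $p^*$, which excludes at most countably many $\kappa$. Then*

$$\alpha=\lambda\,\sigma'(p^*)\in(0,2),\qquad u=e^{\beta[p^*+o(1)]},$$

*and $(W_n-v)/u$ tends to a stable law with Lévy measure $\alpha x^{-1-\alpha}dx$ on $x>0$.*

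*(c) If in addition $\lambda<\lambda_g$, then $\alpha<1$ and $W_n/u\to S_\alpha$, where $Ee^{-zS_\alpha}=e^{-\Gamma(1-\alpha)z^\alpha}$. Moreover,*

$$\frac{\tau_{1/2}}u\longrightarrow\left[\frac{1-2^{\alpha-1}}{(1-\alpha)\,\theta(p^*)}\right]^{1/\alpha}S_\alpha .\tag{12}$$

Equation (11) gives $\alpha\le\lambda/\lambda_g$, with equality if $\sigma$ is convex. We do not assume convexity. Equation (11) also gives, for $p_c\le p\le p^*$,

$$\lambda\kappa+kp-\lambda\sigma(p)\le kp^*-(k-\lambda/\lambda_g)(p^*-p).\tag{13}$$

Thus $\lambda\kappa+\Phi_k(p^*)=kp^*$ if $\lambda<k\lambda_g$. If $\lambda>k\lambda_g$, the definition of the infimum gives $\lambda\kappa+\Phi_k(p^*)>kp^*$.

The first step of the proof reduces $W_n$ to a sum of independent terms. Fix a small $\delta>0$, and put

$$h=\lceil e^{\delta\beta}\rceil,\qquad m=\lfloor n/h\rfloor,\qquad \bar p=p^*+\delta/8 .$$

Let $Y_1,\dots,Y_m$ be the crossing times of successive blocks of $h$ layers. A hat denotes a quantity computed with waiting times capped at $t_{\bar p}$.

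An optimal capped path can use a capped site in layer $j$ only if the variable $\hat Z$ for the removal of that layer is at least $t_{\bar p}$. Apply Eq. (8) at a level between $p^*$ and $\bar p$, and sum over layers. It follows that whp $W_n=\hat W_n$ and $Y_i=\hat Y_i$ for every $i$.

Joining two paths by a shortest lattice route shows that $\hat Z\le A^5t_{\bar p}$. Hence Eq. (9) gives

$$E\hat Z^k\le e^{\beta[\Phi_k(\bar p)+o(1)]},\qquad\Phi_k(\bar p)\le\Phi_k(p^*)+k\delta/8 .$$

Consider $R=\hat W_n-\sum_i\hat Y_i\ge0$, and write it as $R_0+(\hat W_n-\hat W_{mh})$. By telescoping, $R_0$ is a sum of fewer than $m$ variables of type $\hat Z$. The second part is a sum of fewer than $h$ of them.

For each block $i$, cutting at its two ends expresses $R_0$ as a function of the other blocks plus two variables of type $\hat Z$. The Efron–Stein inequality bounds a variance by the sum of the expected conditional variances in each independent block [15]. It gives $\operatorname{Var}R_0\le4m\max E\hat Z^2$. For $3\delta<\lambda\kappa$ we obtain

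$$\operatorname{Var}R\le e^{\beta[\lambda\kappa+\Phi_2-\delta/2]},\qquad ER\le e^{\beta[\lambda\kappa+\Phi-\delta/2]}.\tag{14}$$

In case (a), take $\delta$ so small that $\Phi_2(\bar p)=\Phi_2$ and $2(\delta+\bar p)<\lambda\kappa+\Phi_2$. Let $p_2<p^*$ attain $\Phi_2$, and take $p\in(p_2,p^*)$. Since $2p>\Phi_2$, we have $E\hat Z=o(t_p)$.

Divide a block into stacks of $A^2$ layers, and let $B$ be the event that a given stack is blocked at level $p$. The crossing times on either side of the stack are independent of $B$. Therefore

$$E[\hat Y\mid B]-E\hat Y\ge t_p-E\hat Z\ge t_p/2 .$$

The centered conditional expectations of $\hat Y$ given different stacks are orthogonal. Hence $\operatorname{Var}\hat Y\ge\lfloor h/A^2\rfloor\,q_L(p)\,t_p^2/4$. Efron–Stein applied layer by layer gives $\operatorname{Var}\hat Y\le h\max E\hat Z^2$. Letting $p\downarrow p_2$, we find

$$u^2:=m\operatorname{Var}\hat Y=e^{\beta[\lambda\kappa+\Phi_2+o(1)]}.$$

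Now $\hat Y\le ht_{\bar p}=o(u)$, so Lindeberg's theorem applies to $\sum\hat Y_i$. By Eq. (14), $\operatorname{Var}R=o(u^2)$. This proves (a).

A stable law requires more than the exponential order of the tail $G(t)=P(Y>t)$ of a block time. The following lemma supplies the missing regularity.

**Lemma 4.** *There are an interval $I$ around $p^*$ and a constant $K$ such that, for every small $\delta>0$ and uniformly on $I$,*

$$\ln G(e^{\beta p})=\psi(p)+o(1),\qquad \psi''\ge-K\beta,\qquad \psi/\beta\to\delta-\lambda\sigma .$$

*Proof.* Put $t=e^{\beta p}$ and fix a small $\zeta>0$. Give site $x$ cost $0$ if $w_x\le te^{-\beta\zeta}$, cost $\infty$ if $w_x>t$, and cost $w_x/t$ otherwise. Let $X$ be the least cost of crossing the block. A self-avoiding crossing has at most $hA$ sites, so

$$G\big(t(1+hAe^{-\beta\zeta})\big)\le P(X>1)\le G(t).\tag{15}$$

For $\delta<\zeta$, the factor multiplying $t$ is $1+O(e^{-c\beta})$.

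Choose $\ell$, and then $\zeta$ and $I$, so that Eq. (5) holds throughout $I$. By continuity we may also require $2\sigma(\inf I-2\zeta)>\sigma(\sup I)$. Counting blocked stacks gives, for small $\delta$,

$$P(X>1)\ge he^{-A\sigma(p)+o(A)}.\tag{16}$$

Let $\mathcal N\le h$ count the defects with $y>1$ and at most $K_0A$ cells. By Lemma 1, $\mathcal N$ is the indicator of $X>1$, unless some defect is larger or two defects have $y>0$. The first exception has probability at most $hAe^{-K_0A}$. The second produces two disjoint barriers of non-free sites. By BK and Eq. (6), its probability is at most $4h^2q_L(\inf I-2\zeta)^2$.

For large $K_0$ and small $\delta$, both probabilities are negligible against Eq. (16), even after multiplication by $h$. Thus $P(X>1)=(1+o(1))E\mathcal N$.

If $\mathcal N\ge1$, every crossing meets a site with $w_x>ct/A$. The block is then blocked at level $p-o(1)$. Equation (6) now shows that Eq. (16) is an equality.

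Put $p'=p+\gamma_E/\beta$. By Eq. (2) and the density estimate before it, the law of one cost has density $1+O(e^{-c\beta})$ with respect to the following law:

- mass $p'-\zeta$ at $0$;
- mass $1-p'$ at $\infty$;
- mass $\zeta$ distributed as $e^{-\beta V}$, with $V$ uniform in $(0,\zeta)$.

Only the first two masses depend on $p$. Each event counted by $\mathcal N$ involves $O(A)$ sites. Therefore

$$E\mathcal N=(1+o(1))\sum_{i+j\le O(A)}c_{ij}\,(p'-\zeta)^i(1-p')^j,$$

with $c_{ij}\ge0$ independent of $p$. Define $e^{\psi(p)}$ to be this sum. As for Eq. (7), we have $\psi''\ge-K\beta$, and also $|\psi'|\le K\beta$. The latter bound absorbs the small shift in Eq. (15), after $I$ is shrunk slightly. ∎

In case (b), define $u$ by $mG(u)=1$. Lemma 4 gives $\beta^{-1}\ln u\to p^*$. The functions $\psi/\beta+Kp^2/2$ are convex, so their derivatives lie between neighboring difference quotients. Their limit is differentiable at $p^*$. Hence, for any prescribed accuracy, $\psi'/\beta$ is eventually that close to $-\alpha$ on some interval $|p-p^*|\le2\rho$. The number $\rho$ does not depend on $\delta$. In particular,

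$$mG(xu)\to x^{-\alpha}\qquad(x>0).\tag{17}$$

To control the small terms, take $k=2$ in case (b) and $k=1$ in case (c). Choose $\alpha'\in(\alpha,k)$ and a corresponding $\rho$, and put $t_0=t_{p^*-\rho}$. Then $mG(t)\le2(u/t)^{\alpha'}$ for $t_0\le t\le u$. Integration gives

$$mE\min(Y,\epsilon u)^k\le mE\min(Y,t_0)^k+K\epsilon^{k-\alpha'}u^k .\tag{18}$$

Since $\min(Y,t_0)\le\sum_{j\le h}\min(D_j,t_0)$, Eqs. (9) and (13) bound the first term on the right by

$$\exp\big\{\beta[kp^*+\delta-(k-\lambda/\lambda_g)\rho+o(1)]\big\}.$$

This is $o(u^k)$ when $\delta$ is small enough.

Equations (17) and (18) with $k=2$ are the classical conditions for the centered sum $\sum Y_i/u$ to converge to the stated stable law [16]. Equation (14) gives $\operatorname{Var}R=o(u^2)$, which proves (b).

In case (c), Eq. (18) with $k=1$ removes the need for centering, and Eq. (14) gives $ER=o(u)$. The same argument applies to $xn$ layers for each fixed $x>0$, with depths rounded to integers. Thus $W_{xn}/u$ converges in finite-dimensional distributions to the stable subordinator $S(x)$ with $S(1)=S_\alpha$.

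It remains to convert depth into dissolved mass. Put $p_\pm=p^*\pm\epsilon$. Whp $W_{xn}<t_{p_+}$, so every site dissolved by that time is joined to layer 1 by a $p_+$-open path.

Conversely, take a site $z$ in a layer $j\in[L,xn]$, at distance more than $\epsilon L$ from the walls. The proof of Lemma 3 shows that, whp, an open crossing of the surrounding layers at level $p_-$ dissolves by time $W_j+A^5t_{p_-}$. So does its whole open cluster within those layers. By (F3), the probability that $z$ has a $p_-$-open connection to distance $\epsilon L$ without belonging to this cluster tends to zero.

Connections to distance $\epsilon L$ have a range of dependence $O(L)\ll n$, so their frequencies concentrate. Hence, whp,

$$M(W_{xn})\le[\theta(p_+)+\epsilon]\,xN,\qquad M(W_{xn}+A^5t_{p_-})\ge[\theta(p_-)-K\epsilon]\,xN .$$

Here $A^5t_{p_-}=o(u)$. Since $\theta$ is continuous at $p^*$ and $S$ is continuous in probability, $s_{xN}/u\to S(x/\theta(p^*))$ in finite-dimensional distributions. Bounding Eq. (1) by upper and lower Riemann sums gives

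$$\frac{\tau_{1/2}}u\longrightarrow\int_0^{1/2}\frac{dS(x/\theta(p^*))}{1-x}.$$

The Laplace exponent of this integral is $\Gamma(1-\alpha)z^\alpha\,\theta(p^*)^{-1}\int_0^{1/2}(1-x)^{-\alpha}dx$. This is Eq. (12), and Theorem 2 is proved. ∎

In summary, the activation energy of the etching model is given by Eq. (4) in every dimension. The percolation threshold found in [1] is one limit of this formula, and the surface tension determines the rest. In deep samples, the fluctuations of the penetration time turn from Gaussian to stable at $2T_g$. Below $T_g$ a few barriers set the whole reaction time, whose law then involves both $\sigma'$ and $\theta$.

Theorem 1 does not give the prefactor of the Arrhenius law. Theorem 2 concerns depths exponential in the cross-section, and it does not describe the short-time rate histograms measured in [1]. Extending it to shallower samples, where $p^*$ approaches $p_c$, would require a version of Lemma 4 that is uniform near the threshold.

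---

[1] K. M. Kolwankar, M. Plapp and B. Sapoval, *Percolation-dependent Reaction Rates in the Etching of Disordered Solids*, arXiv preprint (November 2002).

[2] V. Ambegaokar, B. I. Halperin and J. S. Langer, Phys. Rev. B **4**, 2612 (1971).

[3] D. Villarrubia, I. Álvarez Domenech, S. N. Santalla, J. Rodríguez-Laguna and P. Córdoba-Torres, arXiv:1912.08192.

[4] J. T. Chayes, L. Chayes and R. Durrett, J. Stat. Phys. **45**, 933 (1986); C.-L. Yao, arXiv:2104.01211.

[5] S. Chatterjee and P. S. Dey, arXiv:0911.5702; D. Ahlberg, arXiv:1107.2276.

[6] M. Damron and W.-K. Lam, arXiv:2502.18235.

[7] J. Kurkijärvi, Phys. Rev. B **8**, 922 (1973); M. E. Raikh and I. M. Ruzin, Sov. Phys. JETP **68**, 642 (1989).

[8] B. Derrida, Phys. Rev. B **24**, 2613 (1981); A. Bovier, I. Kurkova and M. Löwe, Ann. Probab. **30**, 605 (2002); G. Ben Arous, L. V. Bogachev and S. A. Molchanov, Probab. Theory Relat. Fields **132**, 579 (2005).

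[9] R. Rossignol and M. Théret, Ann. Inst. H. Poincaré Probab. Statist. **46**, 1093 (2010).

[10] H. Kesten, Commun. Math. Phys. **109**, 109 (1987).

[11] G. Grimmett, *Percolation*, 2nd ed. (Springer, 1999).

[12] G. R. Grimmett and J. M. Marstrand, Proc. R. Soc. Lond. A **430**, 439 (1990); D. J. Barsky, G. R. Grimmett and C. M. Newman, Probab. Theory Relat. Fields **90**, 111 (1991).

[13] A. Pisztora, Probab. Theory Relat. Fields **104**, 427 (1996); M. D. Penrose and A. Pisztora, Adv. Appl. Probab. **28**, 29 (1996).

[14] Á. Timár, *Boundary-connectivity via graph theory*, arXiv:0711.1713, Lemma 2.

[15] B. Efron and C. Stein, Ann. Statist. **9**, 586 (1981); J. M. Steele, Ann. Statist. **14**, 753 (1986).

[16] B. V. Gnedenko and A. N. Kolmogorov, *Limit Distributions for Sums of Independent Random Variables* (Addison-Wesley, 1954), §25.
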